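\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\tM}{\widetilde M}
\newcommand{\ro}{\mathbin{\widetilde\odot}}
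\newcommand{\sq}{/\!\!/}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ftr}{\F_p^{\mathrm{tr}}}
\newcommand{\et}{{\mathrm{\acute et}}}
\DeclareMathOperator*{\colim}{colim}

\title[Motivic Hochschild homology beyond $\Gm$]{Motivic Hochschild homology of mod-$p$ motivic cohomology: beyond $\Gm$ and at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann, Burklund, Dundas and {\O}stv{\ae}r showed that the normed tensor $\Gm\odot\mathrm M\F_2$ is polynomial on one class over algebraically closed fields of characteristic $\ne2$. We show that this is the first case of a formula
\[
X\odot \mathrm M\F_p\simeq\bigoplus_{n\ge0}\Sigma^{2n,n}\Sym^n\bigl(\Sigma^{-1,-1}\tM(X)\bigr).
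\]
Over every perfect field of characteristic $\neq p$, we prove it for all motivic spheres of positive weight, all split tori, and all pointed smooth projective varieties with universally trivial $\mathrm{CH}_0/p$. In characteristic $p$ we give a different formula, valid for every $X$. We also compute $\Gm\odot\mathrm M\F_p$ over an arbitrary base scheme. It is polynomial on one class exactly when $p$ is invertible on the base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The tensor of a commutative ring spectrum with a space $X$ is a higher form of topological Hochschild homology. For $H\F_p$ and the circle one obtains B\"okstedt's polynomial ring on a class of degree $2$. Higher spheres were treated by Veen \cite{Veen} in a range and by Dundas, Lindenstrauss and Richter \cite{DLR} in general. Tori were treated by Veen in a range and by Zha \cite{Zha} at odd primes. Whether such tensors depend only on the stable type of $X$ is discussed in \cite{LR}, and for $H\F_p$ it is the subject of \cite{Stab}.

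Let $M=\mathrm M\F_p$ be the mod-$p$ motivic cohomology spectrum. Its tensor with the simplicial circle has a great deal of $\tau$-torsion \cite{DHOO}. Bachmann, Burklund, Dundas and {\O}stv{\ae}r \cite{BBDO} introduced the tensor $X\odot M$ with a motivic space $X$, formed in normed spectra. They proved that
\[
M[\mu]\to\Gm\odot M,\qquad |\mu|=(2,1),
\]
is an equivalence when $p=2$ and the base is an algebraically closed field of characteristic $\ne 2$. Here $M[\mu]$ is the free $\mathcal E_1$-$M$-algebra. Cranford \cite{Cra} has since computed $\mathrm{MGL}$-relative versions, for $p=2$ over $\mathbb C$.

We extend the theorem of \cite{BBDO} in two directions. The first replaces $\Gm$ by other spaces. Write $\tM(X)=M\wedge\Sigma^\infty X$ for the reduced motive, and $\Sym^n$ for Voevodsky's symmetric power of motives \cite{VoeEM}. The latter sends the motive of a smooth quasi-projective scheme to the motive of its $n$-th symmetric product.

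\begin{thmA}
Let $p$ be any prime, $k$ a perfect field of characteristic $\ne p$, and $X$ a pointed motivic space over $k$. There is an equivalence of $M$-modules
\begin{equation}\label{eq:main}
X\odot M\simeq\bigoplus_{n\ge0}\Sigma^{2n,n}\Sym^n\bigl(\Sigma^{-1,-1}\tM(X)\bigr)
\end{equation}
in each of the following cases.
\begin{enumerate}
\item $\tM(X)\simeq\bigoplus_i\Sigma^{a_i,b_i}M$ with $a_i\ge2$ and $b_i\ge1$. In this case, moreover,
\[
X\odot M\simeq\bigotimes_i\,(S^{a_i,b_i}\odot M)\quad\text{as normed $M$-algebras.}
\]
\item $X$ is a connected smooth projective variety and $\deg\colon\mathrm{CH}_0(X_K)/p\to\F_p$ is bijective for every field extension $K/k$.
\item $X=\mathbb G_m^r$ for some $r\ge1$.
\end{enumerate}
\end{thmA}

For $X=\Gm$ the right side of \eqref{eq:main} is $M[\mu]$. Case (1) contains all other spheres of positive weight, as well as split flag varieties and $\mathrm{SL}_n$. Case (2) contains all smooth projective rational varieties, whose motives need not be Tate. Both are instances of Theorem \ref{thm:general}, whose hypothesis involves only the motive of $X$. Case (3) computes all iterates of the construction of \cite{BBDO}. For example,
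\[
\PP^1\odot M\simeq M\oplus\Sigma^{3,1}M,\qquad
\mathrm{SL}_2\odot M\simeq\bigoplus_{n\ge0}\Sigma^{4n,2n}M,\qquad
\mathbb G_m^2\odot M\simeq M[\mu_1,\mu_2]\otimes(M\oplus\Sigma^{3,2}M).
\]

The second direction removes all hypotheses on the base. Consider symbols of bidegrees
\begin{gather*}
|\mu_i|=(2p^i,p^i)\quad(i\ge0),\qquad
|\lambda_{i,j}|=(2p^{i+j}-1,p^{i+j})\quad(i\ge1,\ j\ge0),\\
|\nu_{i,j}|=(2p^{i+j}-2,p^{i+j})\quad(i,j\ge1).
\end{gather*}
Let $\mathcal W$ be the free $M$-module on the monomials in these symbols which contain each $\lambda_{i,j}$ at most once and are not of the form $\mu_0^n$, $n\ge0$.

\begin{thmB}
Let $S$ be a scheme and $i\colon S\times\mathrm{Spec}\,\F_p\to S$ the inclusion. The map $M[\mu]\to\Gm\odot M$ extends to an equivalence of $M$-modules
\[
M[\mu]\oplus i_*\mathcal W\simeq\Gm\odot M.
\]
Thus $M[\mu]\to\Gm\odot M$ is an equivalence if and only if $p$ is invertible on $S$.
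\end{thmB}

In characteristic $p$ we compute $X\odot M$ for every pointed $X$ (Proposition \ref{prop:charp}). This part relies on the work of Bachmann and Hopkins \cite{BHo} on the Steenrod algebra at the characteristic.

The proof of Theorem A starts from the dual Steenrod algebra $A=M\wedge M$. Its slices are built from polynomial algebras, and we identify the tensors of these with symmetric powers. A comparison of Chow degrees then reduces the case $X=\Gm$ to B\"okstedt's theorem. We need neither power operations nor the normed structure on $M/\tau$ for this step.

For general $X$ we use the map from $A$ to its zeroth slice $\Lambda$, an exterior algebra on $\tau_0$. Maps of motives act on the tensors of $\Lambda$. The key observation is that $A\to\Lambda$ acquires a normed retraction after tensoring with $S^{2,1}$ or $S^{2,2}$. This produces a comparison map for any $X$ whose \emph{motive} is a suitable suspension. No such retraction exists for $\Gm$ itself. For tori we therefore show separately that the periodicity classes split off, using an iterated total power operation.

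\begin{remark*}
We do not know whether \eqref{eq:main} holds whenever $\Sigma^{-1,-1}\tM(X)$ is effective. For $X=\Gm\wedge Y$ it holds up to a filtration (Corollary \ref{cor:susp}). For tori we make no claim about the normed structure.
\end{remark*}

\subsection{Organization}
Section 2 collects formal properties of tensors, slices and indecomposables. Section 3 relates tensors to symmetric powers. Theorem A is proved in Section 4, and Theorem B in Section 5.

\subsection{Notation and conventions}
\begin{itemize}
\item Schemes are quasi-compact and quasi-separated. The normed spectrum $M$ is pulled back from Spitzweck's spectrum over $\Z$ \cite{Spi}. We write $\D(S)$ for the category of $M$-modules over $S$.
\item The symbol $\otimes$ is the tensor product over $M$, and $\wedge$ is the smash product. We put $T^w=\Sigma^{2w,w}M$ and $M(X)=\tM(X_+)$. The \emph{Chow degree} of $(a,w)$ is $a-2w$.
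\item The slice functors are $f_w$ and $s_w$. A module is \emph{very $w$-effective} if it is the $\Sigma^{2w,w}$-suspension of a very effective one. Such a module is $w$-connective for the homotopy $t$-structure, and an infinitely connective module over a field vanishes.
\item $D_n$ is the motivic extended power on $M$-modules \cite{BEH1}, and $\NSym=\bigoplus_{n\ge0}D_n$.
\item From \S\ref{ss:slices} to the end of Section 4 the base is a perfect field $k$ of characteristic $\ne p$, and smooth schemes are quasi-projective. For smooth $V$ we identify $\D(V)$ with $\mathrm{DM}(V,\F_p)$ \cite{HKO,CD}. For any quasi-projective $V$, we let $M(V)$ be the motive of the presheaf with transfers $\Ftr(V)$.
\end{itemize}

\section{Preliminaries}

\subsection{Tensors}
We use the formalism of \cite[\S2.1]{BBDO} and \cite[\S\S7, 8, 16.4]{BH}. An \emph{algebra} will mean an augmented normed $M$-algebra $B$, and $\bar B$ is its augmentation ideal. Algebras are tensored over pointed motivic spaces. We write $X\ro B$ for this reduced tensor, which preserves colimits in each variable. Pushouts of algebras are relative tensor products, so $S^1\ro B\simeq M\otimes_BM$. For a finite \'etale map $f$, the left adjoint $f_\sharp$ of $f^*$ on algebras is the norm $f_\otimes$.

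The functor $B\mapsto\bar B$ preserves sifted colimits and is monadic, with monad $\DD=\bigoplus_{n\ge1}D_n$. Resolving $B$ by free algebras gives
\begin{equation}\label{eq:res}
\overline{X\ro B}\simeq\bigl|\DD(\tM(X)\otimes\DD^\bullet\bar B)\bigr|.
\end{equation}
Hence $-\ro B$ inverts \emph{$M$-equivalences}, that is, maps which induce equivalences on motives. Tensors commute with base change, because free normed spectra do \cite[Appendix B]{BEH2}.

We regard $A=M\wedge M$ as an algebra through the left unit and the multiplication. For pointed $X$, extension of scalars gives
\[
R(X):=X\odot M\simeq X\ro A.
\]
The class $\mu$ is the image of $\tau_0\in\pi_{1,0}\bar A$ under the suspension map $\Sigma^{1,1}\bar A\to R(\Gm)$.

\subsection{Slices}\label{ss:slices}
The module $A$ is free on the monomials $\prod\tau_i^{\epsilon_i}\prod\xi_i^{r_i}$ with $\epsilon_i\le1$ \cite{VoeEM,HKO}. Here $|\tau_i|=(2p^i-1,p^i-1)$ for $i\ge0$ and $|\xi_i|=(2p^i-2,p^i-1)$ for $i\ge1$.

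There are Thom isomorphisms $D_n(T^w\otimes E)\simeq T^{nw}\otimes D_nE$ \cite[Proposition 5.37]{BEH1}. So $D_n$ sends (very) $w$-effective modules to (very) $nw$-effective ones. Since $\DD$ preserves sifted colimits and zero, it also preserves $1$-connective very effective modules. By \eqref{eq:res}, the module $\overline{R(X)}$ is therefore very $1$-effective whenever $\Sigma^{-1,-1}\tM(X)$ is very effective.

Consider graded modules $(E_w)_{w\in\Z}$ in which $E_w$ is $w$-effective. They are closed under norms, and the localization $s(E_w)_w=(s_wE_w)_w$ is compatible with norms \cite[\S13.4]{BH}. In particular, a normed spectrum $B$ has graded normed spectra $f_*B$ and $s_*B$.

\begin{lemma}\label{lem:filt}
Let $B$ be an algebra which is a sum of modules $\Sigma^{a,w}M$ with $a\ge2w\ge0$. Then there is a decreasing filtration of $X\ro B=\Fil^0$ such that $\Fil^n$ is very $n$-effective and $\gr^*\simeq X\ro s_*B$.
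\end{lemma}

\begin{proof}
We have $f_*M=M[z]$ with $z$ in grading $-1$, and graded $M[z]$-modules are filtered modules. Form the reduced tensor of $f_*B$ with $X$ over $M[z]$. It commutes with extension of scalars to $M[z^{\pm1}]$ and to $s_*M=M$. This identifies the underlying object and the associated graded. Each $f_nB$ is very $n$-effective, and the graded form of \eqref{eq:res} preserves this condition.
\end{proof}

For $w\ge0$, place $T^w$ in grading $w$ and put $P_w=s\,\NSym(T^w)$. The space $B_\et\Sigma_n$ is the colimit of the unordered configuration spaces of $n$ points in $\A^N$. These are rational varieties, and $s_0$ inverts dense open immersions. So $s_0M(B_\et\Sigma_n)\simeq M$, and
\[
P_w\simeq\bigoplus_{n\ge0}T^{nw}
\]
is a polynomial ring. It is free on a class of bidegree $(2w,w)$ among $s$-local graded algebras. Likewise $S^1\ro P_w\simeq M\oplus\Sigma T^w$ is free on a class of bidegree $(2w+1,w)$. The classes $\tau_i$ and $\xi_i$ thus define a map of graded algebras
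\begin{equation}\label{eq:sA}
\bigotimes_{i\ge0}(S^1\ro P_{p^i-1})\otimes\bigotimes_{i\ge1}P_{p^i-1}\longrightarrow s_*A.
\end{equation}
It matches the monomial bases, so it is an equivalence. We write
\[
q\colon A\to\Lambda:=s_0A\simeq S^1\ro P_0
\]
for the projection to the zeroth slice.

\subsection{Square-zero algebras and indecomposables}
The first lemma is a motivic analog of \cite[Proposition 2.1]{DLR}.

\begin{lemma}\label{lem:sqzero}
Let $w\ge1$. Let $B$ and $B'$ be algebras such that $\bar B$ is $w$-effective and $\bar B'\simeq\Sigma^{a,w}M$. Then $\Map(B,B')\to\Map(\bar B,\bar B')$ is an equivalence.
\end{lemma}

\begin{proof}
The source is the totalization of $\Map(\DD^\bullet\bar B,\bar B')$. The codegeneracies are induced by maps with $2w$-effective cofibers, and $f_{w+1}\bar B'=0$. So this cosimplicial space is constant.
\end{proof}

As in the description of topological Andr\'e--Quillen homology by stabilization \cite{BM}, put
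\[
QB=\colim_j\Sigma^{-2j,-j}\,\overline{S^{2j,j}\ro B}.
\]

\begin{lemma}\label{lem:Q}
On very effective algebras over smooth $k$-schemes, $Q$ commutes with pullbacks, colimits and the functors $f_\sharp$. In particular $Q(X\ro B)\simeq\tM(X)\otimes QB$. If $\bar B$ and $\bar B'$ are very $1$-effective, then a map $B\to B'$ over $k$ is an equivalence as soon as $QB\to QB'$ is.
\end{lemma}

\begin{proof}
The functor $Q$ commutes with pullbacks and sifted colimits. If $E$ is very effective, then $\Sigma^{-2j,-j}D_n(\Sigma^{2j,j}E)$ is very $j(n-1)$-effective. Hence $Q\,\NSym(E)\simeq E$. Compatibility with coproducts and with $f_\sharp$ can be checked on free algebras, where it is now clear.

Let $C_j$ be the cofiber of $\DD^j\bar B\to\DD^j\bar B'$. Then $|C_\bullet|$ is the cofiber of $QB\to QB'$, which we assume to vanish. Suppose that $C_0$ is very $m$-effective, with $m\ge1$. The cofiber of $D_n\bar B\to D_n\bar B'$ is filtered by the modules $D_i\bar B\otimes D_{n-i}C_0$ with $i<n$. For $n\ge2$ these are very $(m+1)$-effective. By induction on $j$, so is the cofiber $C'_j$ of the degeneracy $C_0\to C_j$. Since $C'_0=0$, the module $C_0\simeq\Sigma^{-1}|C'_\bullet|$ is very $(m+1)$-effective. This holds for all $m$, so $C_0=0$.
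\end{proof}

\section{Motivic symmetric powers}

We recall the following from \cite[\S2]{VoeEM}. The $n$-th symmetric product extends to a functor on $\F_p$-linear finite correspondences, for which the projection from the $n$-th power is natural. Applied termwise to simplicial objects, it induces a functor $\Sym^n$ on very effective modules. This functor preserves sums of the modules $\Sigma^{a,w}M$ with $a\ge2w\ge0$ (\cite[Theorem 2.76]{VoeEM}; see also \cite[Theorem 3.2]{HKO}).

\subsection{Linear objects}
In this section a \emph{sheaf} is a sheaf on smooth $k$-schemes for the topology generated by finite \'etale surjections and finite disjoint unions. We write $Y/G$ for a sheaf quotient and $Y\sq G$ for a scheme quotient. For a pointed sheaf of sets $Z$, let $\F_p[Z]$ be the reduced free sheaf of vector spaces.

For smooth $V$, let $\Perm(V)$ be the category of sheaves $\F_p[V'_+]$ on $V$, with $V'\to V$ finite \'etale. Finite \'etale schemes are self-dual, and motivic cohomology of weight zero lies in degree zero. So $\F_p[V'_+]\mapsto M(V')$ is a full embedding $\iota\colon\Perm(V)\to\D(V)$.

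\begin{definition}
A \emph{linear object} in modules, or in algebras, is a family of functors $F$ from $\Perm(V)$ to modules, or algebras, over $V$. It must be compatible with pullback and commute with $f_\sharp$ for finite \'etale $f$. For a sheaf of vector spaces $\cF$ we put
\[
\cF\boxtimes F=\colim_{I(\cF)}V_\sharp F(\cL).
\]
Here $I(\cF)$ is the category of triples $(V,\ \cL\in\Perm(V),\ \cL\to\cF|_V)$, and $V_\sharp$ is left adjoint to pullback from $k$ to $V$. For simplicial $\cF$ we take the geometric realization.
\end{definition}

Let $J(Z)$ be the analogous category of triples $(V,\ V',\ V'_+\to Z|_V)$, with pointed maps.

\begin{lemma}\label{lem:cofinal}
Let $Z$ be a pointed sheaf of sets.
\begin{enumerate}
\item The functor $J(Z)\to I(\F_p[Z])$ is cofinal.
\item Let $\Psi(Z)$ be either $Z^{\wedge n}/\Sigma_n$ or the pointed stack quotient of $(Z\wedge U_+)^{\wedge n}$ by $\Sigma_n$, for a fixed smooth $U$. Then $\colim_{J(Z)}V_\sharp\Psi(V'_+)\simeq\Psi(Z)$, where $\Psi(V'_+)$ is formed over $V$.
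\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be connected. The restriction of $Z$ to finite \'etale $V$-schemes is a continuous $\pi_1(V)$-set, so it is the filtered union of its finite pointed subobjects. This filtered diagram is cofinal in the fibers of both $J(Z)$ and $I(\F_p[Z])$ over $V$. A fiberwise cofinal map of cartesian fibrations is cofinal, which proves (1).

The sections over $V$ of the colimit in (2) are the colimit of the sections over the fiber $J(Z)_V$ (compare \cite[\S2.4]{BEH1}). Now $\Psi(Z)(V)$ depends only on the above $\pi_1(V)$-set, and it preserves filtered colimits of such sets. This proves (2).
\end{proof}

A linear object satisfies $F(\F_p[V'_+])\simeq V'_+\ro F(\F_p)$. Taking $n=1$ in the lemma, we obtain
\begin{equation}\label{eq:lin}
\F_p[Z]\boxtimes F\simeq Z\ro F(\F_p).
\end{equation}
For modules the right side means $\tM(Z)\otimes F(\F_p)$. In particular $\F_p[Z]\boxtimes\iota\simeq\tM(Z)$.

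\subsection{Quotients by finite groups}

\begin{proposition}\label{prop:quot}
Let a finite group $G$ act on a smooth scheme $Y$. Then $M(Y/G)\to M(Y\sq G)$ is an equivalence.
\end{proposition}

\begin{proof}
The map is induced by $\F_p[(Y/G)_+]\to\Ftr(Y\sq G)$, through the natural map $\cF\boxtimes\iota\to\cF$ for sheaves with transfers. Let $G'\subset G$ be a Sylow $p$-subgroup. On both sheaves, the formula $y\mapsto\sum_{g\in G'\backslash G}gy$ defines a transfer from $G$ to $G'$. On the target this uses the description of finite correspondences by free qfh-sheaves \cite[\S6]{SV}. The two transfers are compatible, as can be checked on $Y$. Their composites with the projections are multiplication by the index. So our map is a retract of the map for $G'$, and we may assume that $|G|$ is invertible in $k$.

Let $c(Y)$ be the cofiber. It has three properties.
\begin{itemize}
\item It satisfies excision for Nisnevich squares pulled back from $Y\sq G$, since both quotients commute with \'etale base change on $Y\sq G$.
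\item It inverts equivariant vector bundles, since equivariant $\A^1$-homotopies descend to both quotients.
\item It vanishes if all stabilizers are conjugate to one subgroup $H$. Both quotients then equal the quotient of $Y^H$ by the free action of $N_GH/H$.
\end{itemize}

We prove $c(Y)=0$ by induction on the number of subgroups which have a fixed point. By excision we may take $Y$ affine and nonempty. Let $H$ be maximal with $Y^H\ne\emptyset$. The union $Z$ of the fixed loci of the conjugates of $H$ is smooth and closed, and $c(Z)=0$. Let $N$ be its normal bundle.

We linearize along $Z$, as in the proof of homotopy purity. Embed $Y$ equivariantly in a representation $E$, and choose an invariant complement $N'$ to the tangent bundle of $Z$ in $Z\times E$. Addition $N'\to E$ is \'etale along $Z$. So $Y'=Y\times_EN'$ contains $Z$, retracts equivariantly onto $Z$, and is \'etale over $Y$ along $Z$. Let $\mathcal I$ be the ideal of $Z$ in $Y'$. An equivariant $\mathcal O_Z$-linear section of $\mathcal I\to\mathcal I/\mathcal I^2$ gives a map $Y'\to N$ which is also \'etale along $Z$.

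Both maps preserve stabilizers along $Z$. By Luna's fundamental lemma for finite groups (see \cite[Exp.~V, \S2]{SGA1}), after shrinking $Y'$ they are pulled back from Nisnevich neighborhoods of $Z\sq G$. Thus
\[
c(Y)/c(Y\smallsetminus Z)\simeq c(N)/c(N\smallsetminus Z).
\]
Here $c(N)\simeq c(Z)=0$, while $c(Y\smallsetminus Z)$ and $c(N\smallsetminus Z)$ vanish by induction.
\end{proof}

\subsection{Tensors of polynomial algebras}
For $\cL\in\Perm(V)$ put $F_w(\cL)=s\,\NSym(T^w\otimes\cL)$. If $f\colon V'\to V$ is finite \'etale, then $F_w(\F_p[V'_+])\simeq s(f_\otimes P_w)$. By distributivity and the Thom isomorphism, $f_\otimes P_w$ is the sum over $n$ of $T^{nw}$ tensored with the motive of the $n$-th symmetric product of $V'$ over $V$. It is therefore already $s$-local. It follows that $F_w$ is a linear object in algebras with $F_w(\F_p)=P_w$. Multiplication gives a natural identification
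\begin{equation}\label{eq:Fw}
F_w(\cL)\simeq\bigoplus_nT^{nw}\otimes\mathrm S^n\cL,
\end{equation}
where $\mathrm S^n$ is the ordinary symmetric power of sheaves. Indeed, this is an assertion in the ordinary category $\Perm(V)$, and it is clear when $V'$ is split.

We present pointed motivic spaces by simplicial objects with terms $U_+$, where $U$ is a coproduct of smooth affine schemes.

\begin{theorem}\label{thm:sym}
For a pointed motivic space $Y$ there is an equivalence of modules
\[
Y\ro P_w\simeq\bigoplus_{n\ge0}T^{nw}\otimes\Sym^n\tM(Y).
\]
Through \eqref{eq:lin}, it is natural in maps of simplicial sheaves $\F_p[Y]\to\F_p[Y']$. This module has the form $M\wedge E$ for a very effective spectrum $E$.
\end{theorem}

\begin{proof}
It suffices to construct the natural equivalence for $Y=U_+$. For a very effective algebra $B$, consider the map of modules
\[
\colim_{J(Y)}V_\sharp\,\overline{V'_+\ro B}\to\overline{Y\ro B}.
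\]
If $B$ is free on the motive of a smooth scheme, its extended powers are motives of stack quotients, and the map is an equivalence by Lemma \ref{lem:cofinal}(2). Both sides preserve sifted colimits in $B$, so it is always an equivalence.

Take $B=P_w$. By \eqref{eq:Fw} and Lemma \ref{lem:cofinal}(1), we obtain
\[
Y\ro P_w\simeq\bigoplus_nT^{nw}\otimes\colim_{I(\F_p[Y])}V_\sharp\,\mathrm S^n\cL,
\]
naturally in the sheaf $\F_p[Y]$. By Lemma \ref{lem:cofinal}(2), the colimit is $\tM(Y^{\wedge n}/\Sigma_n)$. This proves the last assertion.

A map $\cL\to\F_p[Y]|_V$ is a finite correspondence from $V'$ to $U$. Its symmetric power gives a map $V_\sharp\mathrm S^n\cL\to\Ftr(U^n\sq\Sigma_n)$. These maps are compatible with the morphisms of $I(\F_p[Y])$, as one checks on $\cL^{\otimes n}$, and they are natural in $\F_p[Y]$. The induced map $M(U^n/\Sigma_n)\to M(U^n\sq\Sigma_n)$ is an equivalence by Proposition \ref{prop:quot}.
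\end{proof}

\begin{example}\label{ex:sym}
For $n\geq1$, the $n$-th symmetric products of $\Gm$ and $\PP^1$ are $\A^{n-1}\times\Gm$ and $\PP^n$. Hence
\[
\Gm\ro P_w\simeq M\oplus\Sigma^{-1}T^{w+1},\qquad
\PP^1\ro P_w\simeq\bigoplus_{n\ge0}T^{n(w+1)}.
\]
\end{example}

\subsection{Maps of motives}
We want arbitrary maps of motives to act on $Y\ro P_w$. This requires a comparison of $\F_p[Y]$ with $\Ftr(Y)$ as spaces.

\begin{lemma}\label{lem:EM}
The map of underlying motivic spaces $\F_p[Y]\to\Ftr(Y)\simeq\Omega^\infty\tM(Y)$ is an $M$-equivalence.
\end{lemma}

\begin{proof}
Working termwise, take $Y=U_+$ with $U$ affine. Let $e$ be the exponential characteristic of $k$. Consider the map of presheaves of commutative monoids
\[
\coprod_nU^n/\Sigma_n\to\coprod_n(U^n\sq\Sigma_n)^{\mathrm{pf}},
\]
where $Z^{\mathrm{pf}}(V)$ is the set of maps from the perfection of $V$ to $Z$ (so $Z^{\mathrm{pf}}=Z$ if $e=1$). Both monoids are cancellative, with torsion-free group completions. Reducing the group completions mod $p$ gives $\F_p[Y]$ and $\Ftr(Y)$, the latter by \cite[Theorem 6.8]{SV} and $e\neq p$. Group completion and reduction mod $p$ are bar constructions here, so they preserve $M$-equivalences.

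It remains to see that $Y'/G\to(Y'\sq G)^{\mathrm{pf}}$ is an $M$-equivalence of presheaves on smooth schemes, for a smooth $G$-scheme $Y'$. For a quasi-projective $Z$, let $M'(Z)$ be the motive of the presheaf $Z^{\mathrm{pf}}$. There is a natural map $M'(Z)\to M(Z)$, and by Proposition \ref{prop:quot} it suffices to show that it is an equivalence.

By \eqref{eq:lin} we have $M'(Z)\simeq\F_p[Z^{\mathrm{pf}}_+]\boxtimes\iota$, which is the colimit of $M(V)$ over all smooth $V$ with a map $V\to Z^{\mathrm{pf}}$. Thus we need that, for every $E\in\D(k)$, the presheaf $Z\mapsto\Map(M(Z),E)$ is right Kan extended from smooth schemes, once universal homeomorphisms are inverted. This is a consequence of descent for Gabber's alterations of degree prime to $p$. Precisely, the presheaf is a hypercomplete $p$dh-sheaf with transfers, invariant under universal homeomorphisms, and every finite type $k$-scheme has a $p$dh-cover by smooth schemes \cite{Kel,HKO,CD}. The smooth schemes therefore form a basis of the $p$dh-site, and a hypercomplete sheaf is right Kan extended from a basis.
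\end{proof}

Call an effective module $E$ \emph{tame} if each $f_wE$ is very $w$-effective and each slice has the form $s_wE\simeq T^w\otimes_{\F_p}C_w$ for a complex of vector spaces $C_w$. Its \emph{layers} are the modules $\Sigma^iT^w\otimes_{\F_p} H_i(C_w)$. Tame modules are closed under retracts and filtered colimits. So $QP_w$ is tame, by Theorem \ref{thm:sym} and Voevodsky's theorem recalled above.

For very effective $N$, we filter $N\otimes E$ by the $N\otimes f_wE$, and each quotient by the Postnikov filtration of $C_w$. Both filtrations become arbitrarily connective. A map respecting them is thus an equivalence if it is so on layers. Every map $E\to E'$ of tame modules respects them.

\begin{proposition}\label{prop:maps}
Let $f\colon\tM(Y)\to\tM(Y')$ be a map of modules, and let $B$ be $P_w$ or $\Lambda$. There is a map of algebras $f_*\colon Y\ro B\to Y'\ro B$ such that
\[
Qf_*\colon\tM(Y)\otimes QB\to\tM(Y')\otimes QB
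\]
respects the filtrations and is $f\otimes1$ on layers. For $B=P_w$, the underlying map of $f_*$ is $\bigoplus_nT^{nw}\otimes\Sym^n(f)$.
\end{proposition}

\begin{proof}
Choose presentations $K'$ of the space $\F_p[Y']$ and $K$ of $\Omega^\infty\tM(Y')$, so that $f$ gives simplicial maps $Y\to K\leftarrow K'\to\F_p[Y']$. We obtain a zigzag of simplicial sheaves
\[
\F_p[Y]\to\F_p[K]\leftarrow\F_p[K']\to\F_p[Y'].
\]
For every linear object $F$, the functor $-\boxtimes F$ inverts the middle arrow, by \eqref{eq:lin} and Lemma \ref{lem:EM}. So the zigzag defines a map $f_F$, naturally in $F$, and $f_\iota=f$. Put $f_*=f_F$ with $F=F_w$ or $F=S^1\ro F_0$. The last assertion follows from Theorem \ref{thm:sym}.

By Lemma \ref{lem:Q}, $QF$ is a linear object in modules and $Qf_F=f_{QF}$. We have $QF(\F_p[V'_+])\simeq M(V')\otimes QB$. Take slice covers of $QF$ objectwise, and then Postnikov covers of its slices. This filters $QF$ by linear objects, compatibly with the filtration of $QB$.

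Up to a shift and a twist, each layer is an additive functor from $\Perm$ to sheaves of vector spaces, compatible with pullback. By descent from the split case it is $\cL\mapsto\cL\otimes_{\F_p} H$, where $H$ is its value on $\F_p$. The map induced on this layer is therefore $f_\iota\otimes1$.
\end{proof}

\section{Motivic Hochschild homology away from the characteristic}

\subsection{The multiplicative group}

\begin{proposition}\label{prop:Gm}
The map $M[\mu]\to R(\Gm)$ is an equivalence.
\end{proposition}

\begin{proof}
Put $H=R(\Gm)$ and let $C$ be the cofiber.

\emph{Step 1: bounds on cells.} By Lemma \ref{lem:filt}, \eqref{eq:sA} and Example \ref{ex:sym}, the module $H$ has a filtration with
\[
\gr^*H\simeq\bigotimes_{i\ge0}\Bigl(\bigoplus_{n\ge0}T^{np^i}\Bigr)\otimes\bigotimes_{i\ge1}\bigl(M\oplus\Sigma^{-1}T^{p^i}\bigr).
\]
This is an analog of B\"okstedt's spectral sequence. Each $\Sigma^{-1}T^{p^i}$ has positive filtration, so the summands of $\gr^mH$ have Chow degree between $-m$ and $0$. Hence $f_w\gr^mH$ is $(w-m)$-connective. Since $f_w$ preserves connectivity \cite[Proposition 4]{Bac17}, the modules $f_{2n}H$ and $f_{2n}C$ are $n$-connective. It is thus enough to show that the slices of $C$ vanish.

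For an effective module $E$ whose slices $s_wE$ are sums of shifts of $T^w$, put $h_{a,w}(E)=\pi_{a,w}s_wE$. This is a homology theory with K\"unneth isomorphisms, and it is invariant under field extension. The filtration shows that it is defined on $H$ and $C$. So we may assume that $k$ is algebraically closed, and then $\pi_{**}M=\F_p[\tau]$. We record two facts.
\begin{enumerate}
\item[(a)] $h(\bar H)$ lies in Chow degrees $\le0$ and in degrees $a\ge2$. It is finite-dimensional for each $a$. In particular $h(C)$ lies in Chow degrees $\le1$.
\item[(b)] $h(M\otimes_HM)$ lies in Chow degrees $\ge0$.
\end{enumerate}
For (b), apply Lemma \ref{lem:filt} to $M\otimes_HM\simeq R(\PP^1)$. The associated graded is a tensor product of algebras $\PP^1\ro P_w$, which lie in Chow degree zero, and of their bar constructions.

\emph{Step 2: \'etale realization.} This step follows \cite[\S4.2]{BBDO}. By rigidity \cite{Bac21}, \'etale localization gives a cocontinuous symmetric monoidal functor $r\colon\D(k)\to D(\F_p)$ with $rA\simeq H\F_p\wedge H\F_p$. It identifies motivic extended powers with ordinary ones, because $B\Sigma_n\to B_\et\Sigma_n$ is an \'etale-local equivalence. By \eqref{eq:res}, it identifies the normed tensor with the $\mathcal E_\infty$-tensor.

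Passing to right adjoints, we see that the realization of the latter depends on $\Gm$ only through its augmented $\mathcal E_\infty$-algebra of \'etale cochains. The Kummer covers give
\[
C^*_\et(\Gm;\F_p)\simeq\colim_nC^*(B\Z/p^n;\F_p)\simeq C^*(S^1;\F_p).
\]
So $rH\simeq\mathrm{THH}(\F_p)$, and $r\mu$ is the suspension of $\tau_0$. B\"okstedt's theorem \cite[Theorem 1.1]{KN} now says that $rC=0$.

\emph{Step 3: a minimal class.} Suppose that $h_{a,w}(C)\ne0$, with $a$ minimal. Let $C'$ be the cofiber of the map of bar constructions
\[
M\oplus\Sigma^{3,1}M\simeq M\otimes_{M[\mu]}M\to M\otimes_HM.
\]
The first quotient of its skeletal filtration is $\Sigma C$. By (a), the $j$-th quotient has homology in degrees $\ge j+a+2(j-1)$. Hence $h_{a+1,w}(C')\ne0$, and (b) gives $a-2w\ge-1$.

Put $E=C/f_NC$. For large $N$ we have $h(E)=h(C)$ in degrees $\le a+1$. Also $rE\simeq\Sigma rf_NC$ has no homotopy in degrees $\le a$. The module $E$ is a finite extension of its slices, so
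\[
\pi_{**}(E/\tau)=h(E),\qquad\pi_{**}E[\tau^{-1}]=(\pi_*rE)[\tau^{\pm1}].
\]
The homotopy of $E$ vanishes in weights $\ge N$. Minimality of $a$ therefore gives $\pi_{a',*}E=0$ for $a'<a$, and so $\pi_{a,w}E\ne0$. Since $\pi_{a,*}E$ is $\tau$-power torsion, $\tau$ has a kernel on $\pi_{a,w'}E$ for some $w'\le w$. Then $h_{a+1,w'-1}(C)\ne0$. This group has Chow degree at least $a-2w+3\ge2$, contradicting (a).
\end{proof}

It follows that $s_*R(\Gm)\simeq P_1$. Lemma \ref{lem:filt} and Theorem \ref{thm:sym}, applied to $Y\ro R(\Gm)$, give the following.

\begin{corollary}\label{cor:susp}
For every pointed motivic space $Y$, the module $R(\Gm\wedge Y)$ has a filtration with $\Fil^n$ very $n$-effective and $\gr^n\simeq T^n\otimes\Sym^n\tM(Y)$.\qed
\end{corollary}

\subsection{Spheres and projective varieties}

\begin{lemma}\label{lem:retract}
For $w=1,2$ there is a map of algebras $\pi_w$ such that the composite
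\[
R(S^{2,w})\xrightarrow{\ q\ }S^{2,w}\ro\Lambda\xrightarrow{\ \pi_w\ }S^{1,w-1}\ro P_1
\]
is an equivalence.
\end{lemma}

\begin{proof}
The target has augmentation ideal $\Sigma^{3,w}M$, by Example \ref{ex:sym} when $w=2$. So does the source, by Corollary \ref{cor:susp}. The augmentation ideal of the middle term is $\bigoplus_{n\ge1}\Sym^n(\Sigma^{3,w}M)$, which is $w$-effective by \eqref{eq:res}. By Lemma \ref{lem:sqzero}, its projection onto the summand $n=1$ lifts to a map of algebras $\pi_w$. The composite sends the suspension of $\tau_0$ to a generator. So it is a nonzero endomorphism of $\Sigma^{3,w}M$, hence an equivalence.
\end{proof}

\begin{theorem}\label{thm:general}
Suppose that $\tM(X)\simeq\Sigma^{2,1}N_1\oplus\Sigma^{2,2}N_2$, where each $N_w$ is a direct summand of $\tM(Y_w)$ for some pointed motivic space $Y_w$. Then \eqref{eq:main} holds. If $N_w=\tM(Y_w)$ for $w=1,2$, then
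\[
R(X)\simeq R(S^{2,1}\wedge Y_1)\otimes R(S^{2,2}\wedge Y_2)
\]
as algebras.
\end{theorem}

\begin{proof}
Put $Y=(S^{1,0}\wedge Y_1)\vee(S^{1,1}\wedge Y_2)$ and $N=\Sigma^{-1,-1}\tM(X)$. The two given idempotents define an idempotent $e$ of $\tM(Y)$ with image $N$. Let $j\colon\tM(X)\to\tM(\Gm\wedge Y)$ be the corresponding inclusion.

Let $L$ be the telescope of the endomorphism $e_*$ of $Y\ro P_1$ supplied by Proposition \ref{prop:maps}. It is an algebra with underlying module $\bigoplus_nT^n\otimes\Sym^nN$. Consider the composite of algebra maps
\begin{equation}\label{eq:theta}
\theta\colon R(X)\xrightarrow{\ q\ }X\ro\Lambda\xrightarrow{\ j_*\ }(\Gm\wedge Y)\ro\Lambda\xrightarrow{\ \pi\ }Y\ro P_1\to L,
\end{equation}
where $\pi=(Y_1\ro\pi_1)\otimes(Y_2\ro\pi_2)$. The augmentation ideals of $R(X)$ and $L$ are very $1$-effective. By Lemma \ref{lem:Q}, it suffices to show that $Q\theta$ is an equivalence.

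After desuspension, Lemma \ref{lem:retract} gives equivalences
\[
\kappa_w\colon QA\xrightarrow{Qq}Q\Lambda\xrightarrow{Q\pi_w}\Sigma^{-1,-1}QP_1\qquad(w=1,2).
\]
The outer terms are retracts of $Q\Lambda\simeq\Sigma QP_0$, so all three modules are tame. By Proposition \ref{prop:maps}, the telescope $QL$ inherits a filtration whose layers are those of $N\otimes QP_1$. We index it by writing this module as $\tM(X)\otimes\Sigma^{-1,-1}QP_1$.

After applying $Q$, all four maps in \eqref{eq:theta} respect the filtrations. On layers, $Qj_*$ is the inclusion of the summands $N_w$, and the last map is the projection onto them. Thus $Q\theta$ induces $1\otimes\kappa_w$ on the layers of the summand belonging to $N_w$. It is therefore an equivalence.

If $e=1$, we may take $L=Y\ro P_1$. The second assertion then follows from Lemma \ref{lem:retract}.
\end{proof}

\begin{proof}[Proof of Theorem A, cases \textup{(1)} and \textup{(2)}]
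In case (1), connectivity of $\tM(X)$ forces $a_i\ge b_i$. So each $S^{a_i,b_i}$ is an $S^{2,1}$-suspension or an $S^{2,2}$-suspension. Apply Theorem \ref{thm:general} with $Y_1$ and $Y_2$ wedges of spheres.

In case (2) we use the argument of Bloch and Srinivas \cite{BS}. Let $x$ be the base point. The hypothesis for $K=k(X)$ shows that the projector $\Delta-X\times x$ is equivalent, mod $p$, to a combination of subvarieties $Z_i\subset X\times X$ whose first projections $V_i$ have codimension $c_i\ge1$. By Gabber's theorem \cite[Exp.~X]{ILO}, there are alterations $V_i'\to V_i$ of degree prime to $p$ with $V_i'$ smooth and projective. Up to a unit mod $p$, the cycle $Z_i$ lifts to $V_i'\times X$. So the projector factors through $\bigoplus_iT^{c_i}\otimes M(V_i')$. Its image is $\tM(X)$, and Theorem \ref{thm:general} applies with $N_2=0$.
\end{proof}

\subsection{Splitting off the periodicity classes}
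Let $X_1\subset\mathbb G_m^r$ be the wedge of the coordinate axes, and put
\[
R_1=R(X_1)\simeq M[\mu_1]\otimes\dots\otimes M[\mu_r].
\]
The next proof is modeled on the Tate-valued Frobenius of Nikolaus and Scholze \cite[Chapter IV]{NS}, under which B\"okstedt's class becomes invertible.

\begin{proposition}\label{prop:split}
For each $n$ there is a map of spectra $\rho_n\colon R(\mathbb G_m^r)\to s_nR_1$ whose restriction to the summand $s_nR_1$ of $R_1$ is an equivalence.
\end{proposition}

\begin{proof}
Let $\mathbf B$ be the \'etale classifying space of the $p$-th roots of unity. It has classes $u\in H^{1,1}(\mathbf B)$ and $t=\beta u\in H^{2,1}(\mathbf B)$. For an $M$-module $E$, the cotensor $E^{\mathbf B}$ is a product of shifts of $E$, indexed by the $t^j$ and $ut^j$ \cite[\S6]{VoeP}.

If $E$ is a normed $M$-algebra, put $E^t=E^{\mathbf B}[t^{-1}]$. The norm of $t$ along a finite \'etale map $g$ of degree $d$ is the Euler class $\sum_ic_i(g_*\mathcal O)t^{d-i}$. Chern classes are nilpotent, so this norm becomes invertible in $E^t$. Hence $E^t$ is normed \cite[\S12.1]{BH}.

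\emph{Step 1: a normed map $\varphi\colon M\to M^t$.} The periodization $\mathcal P=(T^n)_{n\in\Z}$ is a graded normed spectrum \cite[Example 16.34]{BH}. So $K=\coprod_n\Omega^\infty T^n$ is a presheaf with multiplicative finite \'etale transfers. Let $b\colon S^{2,1}\to\Omega^\infty T^1$ be the unit class. The counit $\Sigma^\infty_+K\to\mathcal P$ is the localization at $b$, since in grading $n$ this localization is
\[
\colim_j\Sigma^{-2j,-j}\Sigma^\infty\Omega^\infty T^{n+j}\simeq T^n.
\]

Pullback followed by transfer along the universal torsor over $\mathbf B$ defines a map $K\to K^{\mathbf B}$ which multiplies gradings by $p$. It respects transfers, because the product of schemes is a bifunctor on finite \'etale spans. Its adjoint is a map of graded normed spectra $\Sigma^\infty_+K\to((T^{pn})^{\mathbf B})_n$. This map sends $b$ to the Euler class $b\prod_{i=1}^{p-1}(b+it)=-bt^{p-1}$. After inverting $t$ it therefore factors through $\mathcal P$. Let $\varphi$ be the part in grading zero.

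By construction $\varphi$ is Voevodsky's stable total power operation. Write $u_1,t_1$ for the classes in $M^t$. The formulas of \cite[\S9]{VoeP} give, on a second copy of $\mathbf B$,
\begin{equation}\label{eq:phi}
\varphi(t)=t-t^p/t_1^{p-1},\qquad\varphi(u)=u\pm tu_1/t_1.
\end{equation}

\emph{Step 2: iteration.} Put $\Phi_0=M$ and $\Phi_r=\Phi_{r-1}^t$, and call the new classes $u_r,t_r$. We construct normed maps $x_r\colon M\to(\Phi_r)^{\mathbb G_m^r}$, starting from $x_0=\mathrm{id}$. Let $\alpha_i\in H^{1,1}(\mathbb G_m^r)$ be the $i$-th coordinate. It comes from the sphere spectrum, so all ring maps fix it.

Translation by the Kummer torsor is a map $\Gm\times\mathbf B\to\mathbf B$ with $u\mapsto u_r+\alpha_r$ and $t\mapsto t_r$. Consider the composite
\[
M^{\mathbf B}\to M^{\Gm\times\mathbf B}\xrightarrow{x_{r-1}}(\Phi_{r-1})^{\mathbb G_m^r\times\mathbf B}\to(\Phi_r)^{\mathbb G_m^r}.
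\]
It sends $t$ to a unit multiple of $t_r$, so it extends to $M^t$. Define $x_r$ by precomposing this extension with $\varphi$. By \eqref{eq:phi} and induction,
\[
x_r(t)=e_r(t),\qquad x_r(u)=u+\sum_{i\le r}(u_i+\alpha_i)\,\ell_{r,i}(t),
\]
where $e_0(t)=t$ and
\begin{gather*}
e_r(t)=e_{r-1}(t)-\frac{e_{r-1}(t)^p}{e_{r-1}(t_r)^{p-1}},\qquad
\ell_{r,r}(t)=\pm\frac{e_{r-1}(t)}{e_{r-1}(t_r)},\\
\ell_{r,i}(t)=\ell_{r-1,i}(t)+\ell_{r-1,i}(t_r)\,\ell_{r,r}(t)\qquad(i<r).
\end{gather*}
These are polynomials in $t$ over $\F_p(t_1,\dots,t_r)$, with coefficients expanded as iterated Laurent series. We have $\deg e_r=p^r>\deg\ell_{r,i}$, and the linear coefficient of $e_r$ is $1$.

\emph{Step 3: independence.} The adjoint of $x_r$ is a ring map $R(\mathbb G_m^r)\to\Phi_r$. Up to sign, $\tau_0$ is the coefficient of $t$ in the coaction on $u$. So $\mu_i$ maps, up to sign, to the coefficient $m_{r,i}$ of $\alpha_it$ in $x_r(u)$. We have
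\[
m_{r,r}=\pm\frac1{e_{r-1}(t_r)},\qquad
m_{r,i}=m_{r-1,i}\pm\frac{\ell_{r-1,i}(t_r)}{e_{r-1}(t_r)}\quad(i<r).
\]
At $t_r=\infty$ these rational functions take the values $0$ and $m_{r-1,i}$. A polynomial relation among the $m_{r,i}$, not divisible by the last variable, would thus specialize to a nontrivial relation among the $m_{r-1,i}$. By induction the $m_{r,i}$ are algebraically independent.

The monomials of degree $n$ in the $\mu_i$ therefore have linearly independent images, and finitely many Laurent coefficients detect this. Each coefficient is given by a map of spectra $\Phi_r\to T^n$. Suitable linear combinations define a map $\rho_n$ which fixes these monomials. Since $[M,M]=\F_p$ in motivic spectra, its restriction to $s_nR_1$ is an equivalence.
\end{proof}

\subsection{Conclusion of the proof}
The following theorem contains case (3) of Theorem A.

\begin{theorem}\label{thm:tori}
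Let $X_1\to X\to\mathbb G_m^r$ be pointed maps whose composite is the inclusion. Suppose that $X'=X/X_1$ satisfies hypothesis \textup{(1)} of Theorem A. Then $R(X)\simeq R_1\otimes R(X')$ as $R_1$-modules, and \eqref{eq:main} holds for $X$.
\end{theorem}

\begin{proof}
The group algebra $M\wedge B\Z_+$ is normed and is a $0$-slice. By the universal property of $S^1\ro P_0$, it is equivalent to $\Lambda$. Smash the right unit $M\to A\to\Lambda\simeq M\wedge B\Z_+$ on the left with $M$. This gives a map of algebras $A\to A\otimes\Lambda$ whose two projections are $\mathrm{id}$ and $q$.

Let $\theta\colon R(X')\to X'\ro\Lambda\to L$ be the equivalence \eqref{eq:theta}, and form
\[
\psi\colon R(X)\to R(X)\otimes(X\ro\Lambda)\to R(X)\otimes(X'\ro\Lambda)\to R(X)\otimes L.
\]
Since $X_1\to X'$ is null, $\psi$ is a map of $R_1$-algebras. Its base change along $R_1\to M$ is a map $R(X')\to R(X')\otimes L$ whose second projection is $\theta$.

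Filter $R(X)$ by $\Fil^n=f_nR_1\otimes_{R_1}R(X)$. This module is very $n$-effective, and $\gr^n\simeq s_nR_1\otimes R(X')$. The maps of Proposition \ref{prop:split} assemble to a map of spectra
\[
\rho\colon R(X)\to\prod_ns_nR_1\simeq R_1.
\]
By effectivity, $\rho$ lifts uniquely to a filtered map $\Fil^n\to f_nR_1$. Since $\overline{R(X')}$ is $1$-effective, $\gr^n\rho$ is the augmentation of $R(X')$ followed by an automorphism of $s_nR_1$.

By Theorem \ref{thm:sym} we can write $L\simeq M\wedge E$ as a module, with $E$ very effective. So we may form the filtered map of spectra
\[
R(X)\xrightarrow{\ \psi\ }R(X)\wedge E\xrightarrow{\rho\wedge1}R_1\wedge E.
\]
On $\gr^n$ it is $1\otimes\theta$, up to an automorphism. Hence it is a filtered equivalence. In particular, the projection $R(X)\to\gr^0\simeq M\wedge E$ has a section as a map of spectra.

Restrict this section to $E$ and extend it $R_1$-linearly. The resulting map $R_1\wedge E\to R(X)$ becomes an equivalence after base change along $R_1\to M$. It is then an equivalence on each $\gr^n$, and so an equivalence.

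Finally, $\tM(X)\simeq\tM(X_1)\oplus\tM(X')$, and $\bigoplus_n\Sym^n$ turns sums into tensor products. This gives \eqref{eq:main}.
\end{proof}

\section{Motivic Hochschild homology at the characteristic}

We use two results of Bachmann and Hopkins \cite[Theorem 1.2 and \S5]{BHo}. First, the monomials in the $\tau_i$ and $\xi_i$ form a basis of $A$ over every scheme. Second, over a perfect field of characteristic $p$, the monad $\NSym$ on cellular modules is the derived symmetric algebra monad, with the $T^w$ in homological degree zero. Put
\[
\mathcal Q=\bigoplus_{i\ge0}\Sigma T^{p^i-1}\oplus\bigoplus_{i\ge1}T^{p^i-1}.
\]

\begin{proposition}\label{prop:charp}
Over any $\F_p$-scheme there is an equivalence of algebras
\[
X\odot M\simeq\NSym(\tM(X)\otimes\mathcal Q),
\]
natural in the pointed motivic space $X$. For $X=\Gm$, the cofiber of $M[\mu]\to\Gm\odot M$ is $\mathcal W$.
\end{proposition}

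\begin{proof}
Over $\F_p$, the algebra $\NSym(T^w)$ is polynomial and $\NSym(\Sigma T^w)$ is exterior. So the map $\NSym(\mathcal Q)\to A$ defined by the $\tau_i$ and $\xi_i$ is an equivalence. Pull it back to the given base and apply $X\ro-$.

For $X=\Gm$ we obtain the tensor product of the $\NSym(T^{p^i})=M[\mu_i]$ for $i\ge0$, where $\mu_0=\mu$, and of the $\NSym(\Sigma^{-1}T^{p^i})$ for $i\ge1$. The derived symmetric algebra on $\F_p[-1]$ is the cobar complex of the additive group. Its cohomology has an additive basis of monomials in the following classes \cite[I.4.27]{Jan}:
\begin{itemize}
\item exterior classes of cohomological degree $1$ and polynomial degree $p^j$, for $j\ge0$;
\item polynomial classes of cohomological degree $2$ and polynomial degree $p^j$, for $j\ge1$.
\end{itemize}
For $p=2$ the latter are the squares of the former. On the generator $\Sigma^{-1}T^{p^i}$ these classes give the $\lambda_{i,j}$ and $\nu_{i,j}$.
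\end{proof}

\begin{proof}[Proof of Theorem B]
All terms commute with base change, so take $S=\mathrm{Spec}\,\Z$. Let $C$ be the cofiber of $M[\mu]\to\Gm\odot M$. By Proposition \ref{prop:Gm}, it vanishes at every residue field of $\Z[1/p]$. Hence it vanishes over $\Z[1/p]$ \cite[Proposition B.3]{BH}. Localization and Proposition \ref{prop:charp} give $C\simeq i_*\mathcal W$.

It remains to show that the boundary map $i_*\mathcal W\to\Sigma M[\mu]$ is null. The generators of $\mathcal W$ have Chow degree $\le0$, those of $\Sigma M[\mu]$ have Chow degree $1$, and $i_*M$ is compact. So it suffices to show that $[i_*M,\Sigma^{a,w}M]=0$ for $a>2w$. This follows from the exact sequence
\[
H^{a-1,w}(\Z)\to H^{a-1,w}(\Z[1/p])\to[i_*M,\Sigma^{a,w}M]\to H^{a,w}(\Z).
\]
Indeed, these cohomology groups are higher Chow groups mod $p$ \cite{Spi}. They vanish in degrees above $2w$, and restriction is surjective in degree $2w$.

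Over a general $S$, the module $i_*\mathcal W$ vanishes exactly when $S\times\mathrm{Spec}\,\F_p$ is empty. This proves the last assertion.
\end{proof}

\end{document}
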